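\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ci}{C_{\mathrm{ind}}}
\newcommand{\Ca}{C_{\mathrm{all}}}
\newcommand{\AJ}{A_{\mathbf j}}

\begin{document}
\title{The Computation Capacity of Type-Threshold Functions in Collocated Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a collocated Gaussian network, $M$ sensors of power $P$ hear one another and are heard by a fusion center that wants a function of their measurements. Wang, Jeon, and Gastpar showed that, for independent measurements, every type-threshold function can be computed at a rate that does not vanish as $M$ grows. They asked whether this remains true for correlated measurements. This paper shows that the worst-case computation capacity for independent measurements is $\Theta(\log(1+MP))$, uniformly in $M$ and $P$. For arbitrarily correlated measurements and fixed $P$, a rate of order $\log M/\log\log M$ is achievable, which answers the question. The order $\log M$, however, is not achievable: a converse valid for all interactive codes bounds the worst-case capacity by $O(\log M/\log\log\log\log M)$. Thus correlation changes the scaling law.
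\end{abstract}

\section{Introduction}
A fusion center often needs only a summary of what the sensors measure, such as the largest reading or the list of values that occur many times. These are \emph{type-threshold functions}: they depend on how often each value occurs, but only up to a fixed threshold. We study how the number of function values that can be computed per channel use depends on the number $M$ of sensors and their power $P$.

Giridhar and Kumar \cite{GK} introduced this class and found the scaling law $\Theta(1/\log M)$ for collocated networks in which simultaneous transmissions collide. Ma, Ishwar, and Gupta \cite{MIG} obtained the same worst-case law within interactive source coding. In the Gaussian model, simultaneous transmissions add up, and sums can be decoded directly \cite{NG07,NG11}. Jeon, Wang, and Gastpar \cite{JWG} used this to compute the whole histogram of arbitrarily correlated sources at rate $\Omega(1/\log M)$. The closest work to ours is that of Wang, Jeon, and Gastpar \cite{WJG}, whose multi-round group broadcast achieves rate $\Omega(1)$ for type-threshold functions of independent sources. It left open the gap to the cut-set bound, which is of order $\log M$, and the case of correlated sources. We know of no later improvement on either point.

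We prove three results, summarized in Table~\ref{tab}. For independent sources, the worst-case capacity is $\Theta(\log(1+MP))$ over the whole range of powers (Theorems~\ref{thm:ach} and~\ref{thm:ind}). For arbitrary sources, this rate can be achieved up to a factor $O(\log\log M)$ (Theorem~\ref{thm:ach}). Finally, an unbounded loss is unavoidable for arbitrary sources, whatever code is used (Theorem~\ref{thm:cor}). Most of the work goes into this converse. We do not determine the exact order for correlated sources.

Our scheme combines the group broadcast of \cite{WJG} with bursty amplify-and-forward relaying, an idea from the diamond network \cite{Schein,GV,ND}, and with geometric sampling as in probabilistic counting \cite{FM}. Other forms of transmitter cooperation for computing sums are studied in \cite{NA}. The converse uses the rectangle and direct-sum arguments of information complexity \cite{BJKS}, the pinning technique of \cite{Mon}, and entropy inequalities for sums \cite{Ruzsa,Tao}. The use of dilates to exploit the absence of torsion follows the idea of \cite{GMT}. Sumset inequalities also give converses for distributed linear computation in \cite{Sun}.

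Section~\ref{sec:prob} states the problem. Section~\ref{sec:desc} constructs descriptions of small entropy, and Section~\ref{sec:ach} conveys them over the network. Section~\ref{sec:ub} gives the upper bounds, and Section~\ref{sec:end} lists what remains open. The converse for correlated sources is proved in the Appendix.

\begin{table}[t]
\caption{Worst-case computation rate of a type-threshold function at fixed power}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Sources & Achieved earlier & Achieved here & Upper bound\\ \hline
Independent & $\Omega(1)$ \cite{WJG} & $\Omega(\log M)$ & $O(\log M)$\\ \hline
Arbitrary & $\Omega(1/\log M)$ \cite{JWG} & $\Omega(\log M/\log\log M)$ & $O(\log M/\log^{(4)}M)$\\ \hline
\end{tabular}
\end{table}

\emph{Notation:} Logarithms have base two, $\log^{(4)}$ is the fourfold iterated logarithm, and $h_2$ is the binary entropy function. We write $[a:b]=\{a,\dots,b\}$, $x^+=\max\{x,0\}$, and $\KL$ for relative entropy. Inside proofs, the constants in $O(\cdot)$ are absolute.

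\section{Problem Statement}\label{sec:prob}
The model is that of \cite{WJG}, except that the sources may be correlated.

\begin{definition}[Sources]
There are $k$ \emph{instances}, drawn independently from a probability mass function (PMF) of $(S_1,\dots,S_M)$ on $[0:q-1]^M$. Sensor $m$ observes the $m$-th component of every instance.
\end{definition}

\begin{definition}[Collocated Gaussian Network]
The sensors are the nodes $1,\dots,M$, where $M\ge2$, and the fusion center is node $0$. In each time slot, node $i$ receives
\[
y_i=\sum_{m\in[1:M]\setminus\{i\}}x_m+z_i ,
\]
where all noise variables are independent and $\mathcal N(0,1)$.
\end{definition}

\begin{definition}[Type-Threshold Function]
Let $b_\ell$ be the number of sensors that observe $\ell$. Given integer thresholds $\theta_\ell\ge0$, the \emph{clipped frequency} of $\ell$ is $\bar b_\ell=\min\{b_\ell,\theta_\ell\}$. A type-threshold function has the form $f=g(\bar b_1,\dots,\bar b_{q-1})$. We assume that $g$ is not constant, and put
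\[
\theta_\Sigma=\sum_{\ell=1}^{q-1}\theta_\ell,\qquad \mathsf h=\sum_{\ell=1}^{q-1}\log(1+\theta_\ell).
\]
\end{definition}
In \cite{WJG}, appending zeros does not change the function value, so the frequency of $0$ is not needed.

\begin{definition}[Computation Capacity]
In a $(k,n)$ code, each sensor sends $n$ symbols of total energy at most $nP$. Each symbol depends on the sensor's source and on what it has received so far. The fusion center then estimates all $k$ function values. The computation capacity is the supremum of the rates $R=k/n$ at which the block error probability $P_e$ can be made to vanish. We write $\Ci$ for its infimum over product PMFs and $\Ca$ for its infimum over all PMFs.
\end{definition}

\section{Descriptions of the Clipped Frequencies}\label{sec:desc}
Following \cite[Section IV]{WJG}, we call $U_1,\dots,U_N$ \emph{descriptions} if $U_r=\sum_m V_{m,r}$, where the integer $V_{m,r}$ is determined by $S_m$ and $U_1,\dots,U_{r-1}$. They are \emph{binary} if every $V_{m,r}$ is $0$ or $1$. In this section we fix a letter $\ell$ with threshold $\theta=\theta_\ell\ge1$. To \emph{query} a set of sensors means to count those that observe $\ell$. Once a procedure stops, the remaining descriptions are zero.

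\subsection{Independent Sources}
A bound of the following order is \cite[Lemma 1]{WJG}. We include a short proof.

\begin{lemma}\label{lem:ind}
For independent sources, $\bar b_\ell$ is determined by binary descriptions of joint entropy at most $16\log(1+\theta)$.
\end{lemma}
\begin{IEEEproof}
Split the sensors greedily into groups whose expected counts lie in $[2\theta,2\theta+1)$; the last group may have a smaller mean. Query the groups in turn until the total reaches $\theta$. By the Chernoff bound, group $r$ is queried with probability at most $e^{-(r-1)/4}$. A nonnegative integer variable of mean $\mu$ has entropy at most $\log(e(1+\mu))$. The joint entropy is therefore at most $(1-e^{-1/4})^{-1}\log(2e(1+\theta))\le16\log(1+\theta)$.
\end{IEEEproof}

\subsection{Correlated Sources}
For correlated sources, the right group size is not known in advance, and the descriptions must find it.

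\begin{lemma}\label{lem:cor}
For every PMF, $\bar b_\ell$ is determined by binary descriptions of joint entropy at most $\log(2+\log M)+41\log(1+\theta)$.
\end{lemma}
\begin{IEEEproof}
Let $\gamma=1+\theta$ and $J=\lceil\log_\gamma M\rceil$. Draw nested sets $\mathcal A_0\subseteq\dots\subseteq\mathcal A_J=[1:M]$ such that the sensors lie in $\mathcal A_j$ independently with probability $\gamma^{j-J}$. Query these sets in order, obtaining counts $N_j$, and stop at the first $j^*$ with $N_{j^*}\ge\theta$ or $j^*=J$. Then $\bar b_\ell=\min\{N_{j^*},\theta\}$.

Let $j_1$ be the first index with $N_{j_1}>0$, or $J$ if there is none. Encode $j_1$ with $\log(J+1)$ bits. Then encode $N_{j_1},\dots,N_{j^*}$ with a prefix code that spends at most $2\log(1+N)+1$ bits on $N$. We bound the expected length for each fixed source vector. The case $b_\ell=0$ is trivial.

Otherwise let $\mu_j=b_\ell\gamma^{j-J}$, and let $j_0$ be the first index with $\mu_{j_0}\ge1$, so that $\mu_{j_0}<\gamma$. The Markov and Chernoff bounds give
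\[
\E(j_0-j_1)^+\le\sum_{j<j_0}\mu_j\le2,\qquad
\E(j^*-j_0)^+\le2+\sum_{r\ge2}e^{-2^r/8}\le4 .
\]
On average at most $6$ counts precede the last one, and each costs at most $3\log\gamma$ bits. For the last count, put $\Sigma=\sum_j\gamma^{-2(j-j_0)^+}N_j$. Then $\E\Sigma\le3\gamma$ and $1+N_{j^*}\le\gamma^{2(j^*-j_0)^+}(1+\Sigma)$, so $\E\log(1+N_{j^*})\le11\log\gamma$. The expected length is thus at most $\log(J+1)+41\log\gamma$. Averaging over the source shows that some fixed choice of the sets attains this bound.
\end{IEEEproof}

No choice of descriptions improves the term $\log\log M$.

\begin{proposition}\label{prop:desc}
There is a PMF on $\{0,1\}^M$ for which all descriptions that determine $\max_mS_m$ have joint entropy at least $\log\lfloor\log M\rfloor-\log5$.
\end{proposition}
\begin{IEEEproof}
Draw $j$ uniformly from $[1:J]$, where $J=\lfloor\log M\rfloor$. Given $j$, let the sources be i.i.d.\ Bernoulli$(2^{-j})$. Let $u^0$ be the value of the descriptions on the all-zero input. No other input produces $u^0$, so its probability is at most $J^{-1}\sum_je^{-M2^{-j}}\le1/J$.

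Any other value $u$ differs from $u^0$ in some first round. This forces an equation $\sum_ma_mS_m=c\ne0$, where $a_m$ and $c$ depend only on $u$. Suppose that $w$ of the $a_m$ are nonzero, and put $x=w2^{-j}$. Given $j$, the equation holds with probability at most $x$. Next, write $S_m$ as the product of a Bernoulli$(2^{1-j})$ variable and a fair bit. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}, a combination of $v$ fair bits with nonzero coefficients takes any given value with probability at most $(1+v)^{-1/2}$. Here $v$ is Binomial$(w,2^{1-j})$, so Jensen's inequality bounds the probability by $(2x)^{-1/2}$. Since $\sum_j\min\{x,(2x)^{-1/2}\}\le5$, every $u$ has probability at most $5/J$.
\end{IEEEproof}

Proposition~\ref{prop:desc} concerns only symbol-by-symbol descriptions. General codes are treated in Section~\ref{sec:ub}.

\section{Multi-Round Group Broadcast with Relaying}\label{sec:ach}
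Every sensor hears the superposition of all signals with its own independent noise. If all sensors forward what they hear, these noises average out. On the resulting channel we use the following known result, in which all senders apply the same linear hash and the same linear channel code. The version with side information is \cite[Theorem 3]{WJG}.

\begin{theorem}[K\"orner and Marton \cite{KM}; Nazer and Gastpar \cite{NG07}]\label{thm:NG}
Let $p$ be prime. Suppose that each receiver observes the modulo-$p$ sum of the channel inputs plus independent i.i.d.\ noise of entropy $H_0$. Let $(V_1,\dots,V_M,\Psi)$ have any joint PMF, where $V_m\in\mathbb F_p$ is known to sender $m$ and $\Psi$ to all receivers. Then all receivers can reliably compute i.i.d.\ instances of $\bigoplus_mV_m$ at any rate below $(\log p-H_0)/H(\bigoplus_mV_m|\Psi)$.
\end{theorem}

\begin{proposition}\label{prop:relay}
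If binary descriptions $U_1,\dots,U_N$ determine $f$, then every rate
\[
R<\frac{\log(1+MP)}{60\,H(U_1,\dots,U_N)}
\]
is achievable.
\end{proposition}
\begin{IEEEproof}
Let $P_1=\max\{P,20/M\}$. The network is active for a fraction $P/P_1$ of the time, and it uses the active slots in pairs. Let $\Delta^2=12P_1$ and $\kappa^2=P_1/(1+MP_1)$, and let $p>M$ be prime.

In the first slot of a pair, sensor $m$ sends $u_m\in\mathbb F_p$ as $x_m=(\Delta u_m/p+d_m)\bmod\Delta\in[-\Delta/2,\Delta/2)$. The dithers $d_m$ are independent, uniform, and known to all nodes, as in \cite{EZ}. The $x_m$ are then independent, with mean zero and power $P_1$. In the second slot, sensor $m$ sends
\[
\kappa(y_m+x_m)=\kappa\Big(\sum_{m'}x_{m'}+z_m\Big),
\]
which also has power $P_1$. Each node adds its own second-slot signal, if it has one, to what it receives, and divides by $\kappa M$. It obtains $\sum_mx_m$ plus independent Gaussian noise of variance
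\[
\frac1M+\frac{1+MP_1}{M^2P_1}\le\frac3M .
\]
It then removes the dithers, rounds to a multiple of $\Delta/p$, and reduces modulo $\Delta$. This is a channel as in Theorem~\ref{thm:NG}. As $p\to\infty$,
\[
\log p-H_0\ge\frac12\log\frac{\Delta^2M}{6\pi e}-o(1),
\]
which exceeds $\frac12\log(MP_1/5)$ for large $p$. The number of bits per slot of the original network is therefore at least
\[
\frac{P}{4P_1}\log\frac{MP_1}{5}\ge\frac{\log(1+MP)}{60}.
\]

Apply Theorem~\ref{thm:NG} in round $r$ with $\Psi=(U_1,\dots,U_{r-1})$. Since $p>M$, the modular sum equals $U_r$, and the conditional entropies add up to $H(U_1,\dots,U_N)$. Finally, shorten the active period by an arbitrarily small fraction. By the law of large numbers, the energy constraint then holds with probability tending to one, and a sensor that would violate it falls silent. The dithers can be fixed by averaging.
\end{IEEEproof}

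Concatenating the descriptions of Lemma~\ref{lem:ind} or Lemma~\ref{lem:cor} over all letters gives the following.

\begin{theorem}\label{thm:ach}
For every type-threshold function, every $M\ge2$, and every $P>0$,
\[
\Ci\ge\frac{\log(1+MP)}{960\,\mathsf h},\qquad
\Ca\ge\frac{\log(1+MP)}{60\,\big((q-1)\log(2+\log M)+41\,\mathsf h\big)} .
\]
\end{theorem}

\begin{remark}
For the maximum of i.i.d.\ Bernoulli$(1/M)$ sources and fixed $P$, the rate in \cite[Example 2]{WJG} is bounded, while the cut-set bound there has order $\log M$. Theorem~\ref{thm:ach} closes this gap. Proposition~\ref{prop:relay} also gives rate $\Omega(1)$ for every symmetric function of arbitrary sources, because the histogram has entropy at most $(q-1)\log(M+1)$.
\end{remark}

\section{Upper Bounds}\label{sec:ub}
We first replace the $M+1$ received signals by one. Put $x_0=0$ and $\bar z=\frac1{M+1}\sum_{i=0}^Mz_i$. Let $\Pi$ be the sequence of the $n$ values $\bar y=\sum_mx_m+\bar z$, and let $\Upsilon$ collect all the differences $z_i-\bar z$. Call a sensor \emph{active} if its source is not constant.

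\begin{lemma}\label{lem:red}
The variable $\Upsilon$ is independent of the sources and of $\bar z$. Each transmitted symbol is a function of the sender's source, of $\Upsilon$, and of the past of $\Pi$. The estimate is a function of $(\Pi,\Upsilon)$. If $K$ sensors are active, the source array $\mathbf S$ satisfies
\[
I(\mathbf S;\Pi|\Upsilon)\le\frac n2\log\big(1+K^2(M+1)P\big).
\]
\end{lemma}
\begin{IEEEproof}
The mean of i.i.d.\ Gaussian variables is independent of the deviations from it. The next two claims follow by induction from $y_i=\bar y+(z_i-\bar z)-x_i$. The signals of inactive sensors can thus be subtracted from $\bar y$. What remains is a signal of average power at most $K^2P$ in noise of variance $1/(M+1)$, and the usual converse for the Gaussian channel with feedback applies.
\end{IEEEproof}

If $M\ge2\theta_\Sigma$, then $f$ contains the binary maximum of any $K\le M/2$ sensors. Indeed, $g$ is nonconstant on some line parallel to an axis $\ell$. Take the last point of this line at which $g$ differs from its value at the upper endpoint. Fix at most $\theta_\Sigma$ sensors to realize this point, let $K$ others take values in $\{0,\ell\}$, and set the rest to $0$.

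\subsection{Independent Sources}
\begin{theorem}\label{thm:ind}
If $M\ge2\theta_\Sigma$, then $\Ci\le\log(1+MP)$, and hence $\Ci=\Theta(\log(1+MP))$ uniformly in $M$ and $P$. If in addition $MP\ge\theta_\Sigma$ and $f=(\bar b_1,\dots,\bar b_{q-1})$, then $\Ci\le4\log(1+MP)/\mathsf h$.
\end{theorem}
\begin{IEEEproof}
By Fano's inequality and Lemma~\ref{lem:red}, $R\,H(f)\le\frac12\log(1+K^2(M+1)P)$. For the first bound, embed one fair bit, so that $K=H(f)=1$. For the second, let $\theta_\ell$ sensors be uniform on $\{0,\ell\}$ for each $\ell$. Then $K=\theta_\Sigma\le MP$, so $1+K^2(M+1)P\le(1+MP)^4$. Also $H(f)\ge\mathsf h/2$, since a Binomial$(\theta,1/2)$ variable has no atom larger than $(1+\theta)^{-1/2}$.
\end{IEEEproof}
In that range, the first bound of Theorem~\ref{thm:ach} is therefore optimal in the thresholds too, up to an absolute constant.

\subsection{Correlated Sources}
The cut-set bound \cite[Section VI]{WJG} has order at least $\log M$ for every PMF when $f$ and $P$ are fixed. It therefore cannot prove the next result.

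\begin{theorem}\label{thm:cor}
There are absolute constants $c$ and $K_0$ such that, for every type-threshold function with $M\ge2\theta_\Sigma$ and $\min\{M,MP\}\ge K_0$,
\[
\Ca\le\frac{c\,\log(1+MP)}{\log^{(4)}\min\{M,MP\}} .
\]
In particular, $\Ca/\Ci\to0$ as $M\to\infty$ with $f$ and $P$ fixed.
\end{theorem}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

The idea is as follows. We compute a binary maximum and divide the sensors into many branches. An instance that is nonzero in only one branch must be detectable from the signal sum of any half of the network containing that branch. Since real addition has no torsion, it stays detectable after multiples of a few other branch signals are added. Three weighted sums of $L$ branch signals then reveal which branch holds it, which is $\log L$ bits.

On the other hand, a fast code cannot learn how widely an instance is spread. A branch therefore cannot tell its lone instances from those it shares with many others, and it must make a fixed fraction of the shared ones equally detectable. Three sums cannot carry $\log L$ bits for each of these.

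\section{Concluding Remarks}\label{sec:end}
For independent sources, the order of the worst-case capacity is now known at every power, although its leading constant is not. For correlated sources and fixed power, the rate is unbounded but of smaller order. Its exact order remains open, between $\log M/\log\log M$ and $\log M/\log^{(4)}M$. Proposition~\ref{prop:desc} suggests that the first is correct, but we have not proved this for general codes. Theorem~\ref{thm:cor} is an asymptotic statement, and its constant $K_0$ is very large.

\section*{Appendix\\ The Converse for Correlated Sources}
It suffices to treat the binary maximum of $K\le M/2$ active sensors. For an integer $\Gamma$, put
\[
D=2^{40\Gamma},\quad \varepsilon=\frac1{4D},\quad \Lambda=2^{D^2},\quad L=2^{\Lambda^5},\quad \rho=\frac1{L\Lambda^3},\quad B=2^{L^8},\quad K=B^D .
\]
Take the largest $\Gamma$ with $K\le\frac12\min\{M,MP\}$. Then $\Gamma$ has the order of $\log^{(4)}\min\{M,MP\}$. All comparisons between these parameters are for large $\Gamma$. We assume that a rate $R>c_0\log(1+MP)/\Gamma$ is achievable, where $c_0$ is a large absolute constant, and derive a contradiction.

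\subsection{The Source}
Identify the active sensors with the leaves $[1:B]^D$ of a $B$-ary tree. An instance is generated from the root, which is \emph{occupied}. Each occupied internal node independently chooses one of three \emph{kinds}:
\begin{itemize}
\item \emph{plain}, with probability $1-\varepsilon-\varepsilon^3$: one uniformly random child is occupied;
\item \emph{sparse}, with probability $\varepsilon^3$: each child is occupied independently with probability $1/B$;
\item \emph{dense}, with probability $\varepsilon$: each child is occupied independently with probability $\rho$.
\end{itemize}
A sensor observes $1$ exactly when its leaf is occupied. \emph{Step $t$} consists of the choices made at depth $t-1$.

Round each transmitted symbol to the nearest multiple of $K^{-2}(M+1)^{-1/2}$. In these units, a linear combination of the rounded codewords of the active sensors, with integer coefficients of size at most $K$, has average power at most $4K^8(M+1)P$. Its entropy is therefore $O(n\log(1+MP))$. By Lemma~\ref{lem:red} and the choice of $c_0$,
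\begin{equation}\label{eq:budget}
n\le\Gamma k,\qquad I(\mathbf S;\Pi|\Upsilon)\le\Gamma k,\qquad H(\text{any such combination})\le\Gamma k .
\end{equation}

By the chain rule, there is a $t$ such that step $t$ of all the instances has information at most $\Gamma k/D$ with $\Pi$, given $\Upsilon$ and the earlier steps. Fix this $t$. Call an instance \emph{live} if its first $t-1$ steps were plain. The expected number of live instances is at least $k/2$. A live instance has one occupied node at depth $t-1$, and we refer to the kind and the occupied children of that node as those of the instance.

\emph{From now on, everything is conditioned on $\Upsilon$, on all steps before $t$, and on step $t$ of the instances that are not live.} The index $i$ runs over live instances. Let $E_i$ indicate that $i$ is dense, and let $E=(E_i)$. The $E_i$ are i.i.d.\ Bernoulli$(\varepsilon)$, and
\begin{equation}\label{eq:level}
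I(E;\Pi)\le4\Gamma\varepsilon k .
\end{equation}

\emph{Branch} $j\in[1:B]$ consists of the sensors whose $t$-th digit is $j$. Let $A_j$ record, for all instances, which nodes at depth $t$ with last digit $j$ are occupied, and all the choices made in their subtrees. Let $X_j$ be the sum of the rounded codewords in branch $j$. It is a function of $(A_j,\Pi)$. For a set $G$ of branches, write $A_G=(A_j)_{j\in G}$ and $X_G=\sum_{j\in G}X_j$. Random sets of branches are always drawn independently of the sources and the noise, and they are also conditioned on.

Let $\Phi$ list the kinds of the live instances. Let $\Phi^+$ also list the child of each plain one. Given $\Phi^+$, the $A_j$ are independent.

\begin{lemma}\label{lem:leak}
Let $J$ be a uniformly random $s$-subset of a set $\mathcal L$ of at least $B/2$ branches. Let $\Psi$ be a discrete variable defined without reference to $J$. For $\Phi'\in\{\Phi,\Phi^+\}$,
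\[
I(A_J;\Pi,\Psi|\Phi')\le\frac{2s}B\big(3\Gamma k+H(\Psi)\big).
\]
\end{lemma}
\begin{IEEEproof}
The difference $\sum_{j\in\mathcal L}H(A_j|\Phi')-H(A_{\mathcal L}|\Phi')$ is at most $2k$, because only plain instances contribute to it, and each contributes at most $Bh_2(1/B)-\log B\le2$. Han's inequality gives $H(A_J|\Pi,\Psi,\Phi')\ge\frac s{|\mathcal L|}H(A_{\mathcal L}|\Pi,\Psi,\Phi')$. Subadditivity gives $H(A_J|\Phi')\le\frac s{|\mathcal L|}\sum_{j\in\mathcal L}H(A_j|\Phi')$. Subtract and use \eqref{eq:budget}.
\end{IEEEproof}

\subsection{Adding Multiples of a Few Branches}
For a set $G$ of branches and a sparse instance $i$, let $\beta^G_i$ indicate that some sensor in a branch of $G$ observes $1$ in instance $i$.

\begin{lemma}\label{lem:rect}
Let $G$ be a uniformly random set of $B/2$ branches, and put $\beta=\beta^G$ and $\beta'=\beta^{G^c}$. Let $j_1,\dots,j_r$ be uniformly random distinct branches outside $G$, where $r<L$. For integers $\mu_0,\dots,\mu_r\in[1:L^2]$, put $N=\sum_{c=1}^r(\mu_c/\mu_0)X_{j_c}$ and $Y=X_G+N$. Then
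\[
I(\beta;\beta'|\Phi^+,\Pi,Y)\le k/L^3 .
\]
\end{lemma}
\begin{IEEEproof}
Write $\bar H$ and $\bar I$ for quantities conditioned also on $(\Phi^+,\Pi)$, and put $\delta=B^{-1/3}$. Consider disjoint sets $g_1,g_2,\dots$ whose union $J$ is a uniformly random set of size at most $\sqrt B$. By independence given $\Phi^+$ and Lemma~\ref{lem:leak},
\begin{equation}\label{eq:near}
\sum_v\bar H(A_{g_v})-\bar H(A_J)\le I(A_J;\Pi|\Phi^+)\le\delta k .
\end{equation}
By data processing, the same bound holds for functions of the pairs $(A_{g_v},\Pi)$. In particular, adding a term that comes from a disjoint set lowers the entropy of a sum by at most $\delta k$.

\emph{A scale of small growth.} Let $h(s)=\bar H(X_g)$ for a uniformly random $s$-set $g$. We have $0\le h\le\Gamma k$, and $L^{4v}\le\sqrt B$ for all $v\le L^7$. Hence some $s=L^{4v}$ with $v<L^7$ satisfies $h(L^4s)-h(s)\le\Gamma k/L^7$. By \eqref{eq:near},
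\begin{equation}\label{eq:growth}
h(s')-h(s)\le\Gamma k/L^7+\delta k\qquad\text{for }s\le s'\le L^4s .
\end{equation}

\emph{Absorbing $N$.} Let $g_0$ be a random $s$-subset of $G$. For the moment only $g_0$ and the $j_c$ matter, and they are uniformly placed among all branches. Enlarge each $j_c$ at random to an $s$-set $g_c$. Draw further random $s$-sets $g_{c,v}$ for $0\le c\le r$ and $1\le v\le\mu_c$, keeping all these sets disjoint. Let $g'$ be the union of the $g_{c,v}$, and let $\mu=\sum_c\mu_c\le L^3$. The sum
\[
\Sigma=\sum_{c=0}^r\mu_cX_{g_c}=\sum_{c,v}(X_{g_c}+X_{g_{c,v}})-X_{g'}
\]
is a function of $Q_1=(X_{g_c})_c$, and also of $Q_2=\big((X_{g_c}+X_{g_{c,v}})_{c,v},X_{g'}\big)$. Thus $\bar H(\Sigma)\le\bar H(Q_2)-\bar H(Q_2|Q_1)$. Given $Q_1$, the tuple $Q_2$ determines every $X_{g_{c,v}}$. So \eqref{eq:near} gives
\[
\bar H(\Sigma)\le h(\mu s)+\mu h(2s)-\mu h(s)+\delta k .
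\]
Multiplication by $\mu_0$ is injective, so $\bar H(X_{g_0}+N)\le\bar H(\Sigma)+\delta k$ by \eqref{eq:near}. Also $\bar H(X_{g_0}|N)\ge h(s)-\delta k$. With \eqref{eq:growth}, this yields
\begin{equation}\label{eq:absorb}
\bar I(N;X_{g_0}+N)=O(\Gamma k/L^4).
\end{equation}

Let $\mathcal S$ list, for each sparse instance, the branches that contain a $1$. Then $H(\mathcal S)\le k\log(eB)$. Put $\Psi=(\mathcal S,X_{G\setminus g_0})$ and $J=g_0\cup\{j_1,\dots,j_r\}$. The pair $(\beta,Y)$ is a function of $(\Psi,X_{g_0}+N)$. Lemma~\ref{lem:leak}, applied outside $G\setminus g_0$, therefore gives
\begin{equation}\label{eq:harmless}
\bar I(N;\beta,Y)\le\bar I(N;X_{g_0}+N)+\bar I(A_J;\Psi)=O(\Gamma k/L^4).
\end{equation}
Applied outside $G$, it gives $\bar I(N;\mathcal S,X_G)\le\delta k$.

\emph{The rectangle property.} Consider the modified channel in which the branches of $G$ contribute their rounded symbols to $\bar y$. Under its law, $A_G$ and $A_{G^c}$ are independent given $(\Phi^+,\Pi,X_G)$, because their joint density factors. The relative entropy of the true law with respect to the modified one is at most $n\log e/(8K^2)$. This bounds the conditional mutual information under the true law, so $\bar I(\beta;\beta'|X_G)\le\Gamma k/K^2$. Finally, the chain rule gives
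\[
\bar I(\beta;\beta'|Y)\le\bar I(\beta;\beta'|X_G)+\bar I(\beta;N|X_G,\beta')+\bar I(\beta;N|Y).
\]
The second term is at most $\bar I(N;\mathcal S,X_G)$, and the third is bounded by \eqref{eq:harmless}. The total is $O(\Gamma k/L^4)\le k/L^3$.
\end{IEEEproof}

\subsection{Reading the Colors}
Draw distinct uniformly random branches $\mathbf j=(j_1,\dots,j_L)$, called \emph{probes}. Put $\alpha=L/B$, $\tau=\alpha k$, and
\[
F=\Big(\sum_aX_{j_a},\ \sum_aaX_{j_a},\ \sum_aa^2X_{j_a}\Big),\qquad\text{so that }H(F)\le3\Gamma k .
\]
A live instance is \emph{touched} if one of its occupied children has a probe as its last digit. If exactly one probe $j_a$ occurs in this way, the instance is \emph{colored}, with color $\lambda_i=a$. We use three sets:
\begin{itemize}
\item $T$ consists of the colored instances that are not dense, so $\E|T|\le\tau$;
\item $T^\circ$ consists of the members of $T$ that have exactly one occupied child and function value $1$;
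\item $T^*$ consists of the sparse members of $T^\circ$.
\end{itemize}
Let $\mathcal K$ list the touched instances, their kinds, and which of them are colored. Put $\Xi=(\mathcal K,T^*,\lambda_{T\setminus T^*})$.

\begin{lemma}\label{lem:read}
For large $k$, $H(\lambda_{T^*}|\Pi,F,\Xi)=O(\Gamma\tau)$.
\end{lemma}
\begin{IEEEproof}
Let $G_0$ be a random set of $B/2-1$ branches that are not probes. For $a\ne a'$, the \emph{test} $(a,a')$ uses $G=G_0\cup\{j_a\}$ and
\[
Y=X_{G_0}+\sum_{c=1}^L\frac{(c-a')^2}{(a-a')^2}X_{j_c}.
\]
This is a function of $(X_{G_0},F)$. It has the form of Lemma~\ref{lem:rect}, with $N$ built from the probes other than $j_a$ and $j_{a'}$.

\emph{The error of one test.} For a sparse instance $i$, let $p_{xy}$ be the conditional law of $(\beta_i,\beta'_i)$ given $(\Phi^+,\Pi,Y,\beta_{<i},\beta'_{<i})$, and let $I_i$ be the mutual information of this law. By the chain rule and Lemma~\ref{lem:rect}, $\E\sum_iI_i\le k/L^3$. The product of the two marginals gives the point $(0,0)$ mass at least $p_{01}p_{10}$. Since relative entropy dominates squared Hellinger distance, $\sqrt{p_{01}p_{10}}\le\sqrt{p_{00}}+\sqrt{I_i}$.

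The function value of instance $i$ is $\max\{\beta_i,\beta'_i\}$, and its estimate is determined by $\Pi$. Hence the conditional probability that this estimate is wrong is at least $\min\{p_{00},p_{01}+p_{10}\}$. It follows that
\[
\E\sum_i\min\{p_{01},p_{10}\}\le k\big(\sqrt{P_e}+L^{-3/2}\big)\le2kL^{-3/2}
\]
for large $k$. The test answers ``inside'' if $p_{10}\ge p_{01}$, and ``outside'' otherwise. The last display bounds its expected number of errors on instances with $\beta_i\ne\beta'_i$.

The test depends on the random sets only through $G$ and the probes in $N$. Given these, $j_a$ is uniform in $G$, and $j_{a'}$ is uniform among at least $B/4$ remaining branches. So the expected number of its errors on members of $T^*$ of color $a$ or $a'$ is at most $(6/B)\,2kL^{-3/2}$.

Suppose that $i\in T^*$ has color $a$, and that all tests involving $a$ are correct on $i$. Then $a$ is the only color for which every test $(a,\cdot)$ answers ``inside''. Summing over the tests, this rule gives the wrong color to at most $12\tau/\sqrt L$ members of $T^*$ on average.

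\emph{The information needed by the tests.} Put $\Psi=(X_{G_0},\beta^{G_0},\beta^{G_0^c})$. For each touched sparse instance outside $T^*$, let $\Psi_1$ record which probes contain a $1$, and whether there is a $1$ outside $G_0$ and the probes. Given $\Xi$, this takes two bits for a colored instance and $L+1$ bits for any other. Hence $H(\Psi_1|\Xi)\le2\tau+(L+1)k\alpha^2\le3\tau$. The variables $\Xi,\Psi,\Psi_1$, together with the colors of the members of $T^*$ before $i$, determine $(\beta_{<i},\beta'_{<i})$ for every test. By the chain rule and Fano's inequality,
\[
H(\lambda_{T^*}|\Pi,F,\Xi,\Phi^+,\Psi,\Psi_1)\le\tau+12\tau\log L/\sqrt L\le2\tau .
\]

\emph{Removing this information.} Removing $\Psi_1$ costs at most $3\tau$. Removing $(\Phi^+,\Psi)$ costs at most $I(\AJ;\Pi,\Phi^+,\Psi|\Xi)$, because $\lambda_{T^*}$ and $F$ are functions of $(\AJ,\Pi,\Xi)$. Let $\Xi_0$ consist of $\mathcal K$ and the colors of the plain members of $T$. Then $\Xi_0$ is a function of $(\AJ,\Phi^+)$, and $\AJ$ is independent of $\Phi^+$ given $\Xi_0$. Moreover, $\Xi$ adds to $\Xi_0$ only $T^*$ and a function of $(\AJ,\Xi_0,T^*)$, and $H(T^*|\Xi_0)\le\tau$. Therefore
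\[
I(\AJ;\Pi,\Phi^+,\Psi|\Xi)\le\tau+I(\AJ;\Pi,\Psi|\Phi^+)=O(\Gamma\tau),
\]
by Lemma~\ref{lem:leak} applied outside $G_0$.
\end{IEEEproof}

\subsection{The Probes Cannot Identify Their Lone Instances}
Let $\mathcal D$ be the set of colored dense instances. Form $T'\subseteq\mathcal D$ by keeping each member independently with probability $\nu$, and put $Z=T\cup T'$. Let $V_i$ be $1$ on $T$, $2$ on $T'$, and $0$ elsewhere. Let $W_i$ be the kind of $i$ if $i$ is touched and not in $Z$, and let $W_i=0$ otherwise. Choose $\nu$ so that
\[
\Pr(V_i=2\mid i\text{ dense},\,W_i=0)=\frac{\nu L\rho}{1-\rho+\nu L\rho}=\Lambda\alpha .
\]
Then $\nu\le2\Lambda^4\alpha$ and $\E|Z|\le\Lambda\tau$. Given either of the other kinds and $W_i=0$, the probability of $V_i=1$ is at most $\alpha$.

\begin{lemma}\label{lem:hide}
$H(V|\Pi,\AJ,W,Z)\ge\frac1{10}\varepsilon\tau\log\Lambda$.
\end{lemma}
\begin{IEEEproof}
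\emph{Pinning.} Call $(V,W)$ a \emph{view}. Generate further views of the same source realization, using fresh probes and fresh selection coins. Let $O$ consist of $\Pi$ and $r$ of these views. Since $H(E_i)\le1$, the chain rule gives an $r<\Lambda^2$ for which
\begin{equation}\label{eq:pin}
\sum_iI(E_i;V,W|O)\le k/\Lambda^2 .
\end{equation}
An instance is touched with probability at most $2\Lambda^{-3}$. The $r$ views thus have total entropy $O(k\log\Lambda/\Lambda)\le\varepsilon k$. Lemma~\ref{lem:leak} and the chain rule now give
\begin{equation}\label{eq:tilt}
I(V;O|\Phi,W)+I(\AJ;O|\Phi,V,W)\le I(\AJ;O|\Phi)=O(\Gamma\tau).
\end{equation}

\emph{Many members of $T$ might have been dense.} Put $p_i=\Pr(E_i=1|O)$ and $\mathcal U=\{i:p_i\ge\varepsilon/8\}$. By \eqref{eq:level},
\[
\E\sum_ih_2(p_i)\ge\frac k2h_2(\varepsilon)-5\Gamma\varepsilon k\ge\frac{\varepsilon k}3\log\frac1\varepsilon .
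\]
Outside $\mathcal U$ we have $h_2(p_i)\le\frac\varepsilon6\log\frac1\varepsilon$. In all cases $h_2(p_i)\le(1-p_i)\log\frac1\varepsilon+2\varepsilon$. Hence $\E\sum_{i\in\mathcal U}(1-p_i)\ge\varepsilon k/8$. After discarding the sparse instances, $\mathcal U$ contains at least $\varepsilon k/9$ plain instances on average. The probes $\mathbf j$ are independent of $O$ and the source, so
\begin{equation}\label{eq:useful}
\E|T\cap\mathcal U|\ge\varepsilon\tau/9 .
\end{equation}

\emph{Comparison with a product law.} Define $\pi=\prod_i\pi_i$ as follows. If $W_i\ne0$, let $\pi_i(0)=1$. Otherwise let $\pi_i(1)=\alpha$ and $\pi_i(2)=\alpha(1+\Lambda p_i)$, with the remaining mass on $0$.

Let $u_i$ be the law of $V_i$ given $(O,W,V_{<i})$. Let $v_i$ be the prior law of $V_i$ given its kind and $W_i$, averaged over the conditional law of that kind given $(O,W,V_{<i})$. The $V_i$ are independent given $(\Phi,W)$. By convexity and \eqref{eq:tilt},
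\[
\E\sum_i\KL(u_i\|v_i)\le I(V;O|\Phi,W)=O(\Gamma\tau).
\]
If $W_i=0$, then $v_i(1)\le\alpha$ and $v_i(2)=\Lambda\alpha p_i^+$, where $p_i^+=\Pr(E_i=1|O,W,V_{<i})$. A direct calculation gives
\[
\chi^2(v_i\|\pi_i)\le4\alpha+2\alpha\Lambda^2(p_i^+-p_i)^2 .
\]
By Pinsker's inequality and \eqref{eq:pin}, these terms have expected sum $O(\tau)$. The variational formula for relative entropy gives $\E_u\log(v/\pi)\le\KL(u\|v)+\log(1+\chi^2(v\|\pi))$. Therefore $\KL(u\|\pi)\le2\KL(u\|v)+2\chi^2(v\|\pi)$, and
\[
\E\sum_i\KL(u_i\|\pi_i)=O(\Gamma\tau).
\]
It follows that $H(V|O,W)\ge\E[-\log\pi(V)]-O(\Gamma\tau)$. On the other hand, $H(Z|O,W)\le\E[-\log\pi(Z)]$, where $\pi(Z)$ is the induced law of the support. Subtracting and using \eqref{eq:useful},
\begin{align*}
H(V|O,W,Z)&\ge\E\sum_{i\in T}\log(2+\Lambda p_i)-O(\Gamma\tau)\\
&\ge\frac{\varepsilon\tau}9\log\frac{\Lambda\varepsilon}8-O(\Gamma\tau).
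\end{align*}

\emph{Revealing $\AJ$.} A member of $Z$ has a uniform color, and the law of the subtree below its probe does not depend on its kind. Hence $\AJ$ is independent of $(\Phi,V)$ given $(W,Z)$. By \eqref{eq:tilt},
\[
I(V;\AJ|O,W,Z)\le I(\AJ;O|\Phi,V,W)=O(\Gamma\tau).
\]
The lemma follows, because $O$ contains $\Pi$ and $\varepsilon\log\Lambda=D/4$ is much larger than $\Gamma$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:cor}}
Let $(\tilde V,\tilde\Xi)$ be a conditionally independent copy of $(V,\Xi)$ given $(\Pi,\AJ,W,Z)$, with corresponding sets $\tilde T^*\subseteq\tilde T\subseteq Z$. The copy has the same touched instances, the same colors, and the same $F$.

\emph{The copy marks many members of $T'$.} Encode the symmetric difference $T\triangle\tilde T$ as a subset of $Z$, using the Bernoulli$(1/\Lambda)$ code. This gives
\[
H(V|\Pi,\AJ,W,Z)\le H(T\triangle\tilde T|Z)\le2\,\E|T\setminus\tilde T|\log\Lambda+2\tau .
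\]
By Lemma~\ref{lem:hide}, $\E|T\setminus\tilde T|\ge\varepsilon\tau/25$.

An occupied node has no occupied child with probability at most $2\varepsilon^3$. Hence $\E|T\setminus T^\circ|\le(\varepsilon^3+2D\varepsilon^3)\tau\le\varepsilon^2\tau$. Now consider an instance that is not dense and has exactly one occupied child. Whether it is plain or sparse affects none of $\Pi,\AJ,W,Z,T^\circ$. Given these variables and $\tilde T$, it is sparse with probability at least $\varepsilon^3/3$. By symmetry between the original and the copy,
\begin{equation}\label{eq:hit}
\E|\tilde T^*\cap T'|=\E|T^*\setminus\tilde T|\ge\frac{\varepsilon^3}3\Big(\frac\varepsilon{25}-\varepsilon^2\Big)\tau\ge\frac{\varepsilon^4\tau}{100}.
\end{equation}

\emph{Two bounds on one entropy.} Let $H^*=H(\lambda_{T'}|\Pi,F,\mathcal K,\lambda_T,T')$. Given $(\mathcal K,\lambda_T)$, the colors on $\mathcal D$ are independent and uniform. Since $T'$ is an independent thinning of $\mathcal D$, Shearer's inequality and \eqref{eq:budget} give
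\begin{equation}\label{eq:low}
H^*\ge\nu H(\lambda_{\mathcal D}|\Pi,F,\mathcal K,\lambda_T)\ge\E|T'|\log L-4\nu\Gamma k .
\end{equation}

For an upper bound, we describe $\lambda_{T'}$ in three stages. First specify, for each member of $Z$, whether in the copy it is dense, plain, in $\tilde T^*$, or sparse and outside $\tilde T^*$. This takes $2|Z|$ bits. Next specify the colors on $T'\setminus\tilde T^*$. At this point $\tilde\Xi$ is known. Since $(\Pi,\AJ,\tilde\Xi)$ has the same law as $(\Pi,\AJ,\Xi)$, Lemma~\ref{lem:read} shows that the remaining colors cost $O(\Gamma\tau)$ bits. By \eqref{eq:hit},
\begin{equation}\label{eq:up}
H^*\le2\Lambda\tau+\Big(\E|T'|-\frac{\varepsilon^4\tau}{100}\Big)\log L+O(\Gamma\tau).
\end{equation}

Since $\nu k\le2\Lambda^4\tau$, the bounds \eqref{eq:low} and \eqref{eq:up} imply $\varepsilon^4\log L=O(\Gamma\Lambda^4)$. But $\log L=\Lambda^5$ and $\varepsilon^4\Lambda/\Gamma\to\infty$, so this is impossible for large $\Gamma$. The capacity for this source is therefore at most $c_0\log(1+MP)/\Gamma$, which proves the theorem.\hfill$\blacksquare$

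\end{document}
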